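\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\we}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gsu}{\mathfrak{su}}
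\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cn}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[Constant curvature models with parabolic symbols]
{Sub-Riemannian Constant Curvature Models for All Parabolic Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sub-Riemannian structures whose symbol is the nilradical of a
parabolic subalgebra in a real simple Lie algebra. We compute their harmonic
curvature module and show that the metric contributes to it only in
homogeneities one and two, whatever the step of the distribution. We then
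classify the constant curvature models for every parabolic symbol with a
maximally symmetric metric. Apart from an explicit short list, they are real
flag manifolds, their noncompact duals and contractions of these, and every
invariant harmonic curvature is attained exactly once. Examples show that the
last assertion fails without the assumptions on the metric and on the
structure group.
\end{abstract}

\maketitle

\section{Introduction}

The curvature tensors of Riemannian geometry which are invariant under the
orthogonal group form a line. Every point of this line is attained by exactly
one local model: a sphere, the Euclidean space or a hyperbolic space. All these
models are conformally flat, and their isometry algebras form a single family
of subalgebras in the conformal algebra $\so(m+1,1)$.

In sub-Riemannian geometry the Euclidean space is replaced by a Carnot group,
and each Carnot group poses its own classification problem. Several versions of
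the problem have been considered:
\begin{itemize}
\item Bieliavsky, Falbel and Gorodski \cite{BFG} classified the contact
sub-Riemannian symmetric spaces, and Alekseevsky \cite{Al} showed that complex
flag manifolds carry symmetric sub-Riemannian structures;
\item Grong \cite{Gr} and Berge--Grong \cite{BG} studied spaces whose isotropy
is the whole orthogonal group, and classified them in step two and, for ranks
two and three, in step three;
\item Alekseevsky, Medvedev and Slov\'ak \cite{AMS} compared the curvature of
Morimoto's Cartan connection \cite{Mor} with that of an underlying parabolic
geometry. They classified the constant curvature models for two series of
symbols, the maximally symmetric contact symbols and the free 2-step symbols.
\end{itemize}
Our aim is to carry out the programme of \cite{AMS} for all parabolic symbols.

Let $\g_-=\g_{-k}\op\dots\op\g_{-1}$ be a graded Lie algebra generated by
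$\g_{-1}$, and let $\sigma$ be a metric on $\g_{-1}$. A sub-Riemannian manifold
has \emph{constant metric symbol} $(\g_-,\sigma)$ if all its graded tangent
spaces are isometrically isomorphic to $(\g_-,\sigma)$. The isomorphisms form a
principal bundle with the compact structure group
$\Aut(\g_-,\sigma)\subset\Aut_{\gr}(\g_-)$. We also allow a reduction to an open
subgroup $G_0\subset\Aut(\g_-,\sigma)$, which is a kind of orientation, and we
put $\g=\g_-\op\g_0$. The structure has \emph{constant curvature} if the
curvature function of its normal Cartan connection is constant. Equivalently,
its local automorphisms act transitively on the frame bundle. As observed in
\cite{AMS}, the harmonic curvature gives an injective map
\begin{equation}\label{E:map}
\left\{\begin{array}{c}\text{local equivalence classes of}\\
\text{constant curvature spaces}\end{array}\right\}
\longrightarrow \HH:=\Inv_{G_0}H^2_{>0}(\g_-,\g).
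\end{equation}
The problem is to find $\HH$ and the image of this map.

We call $\g_-$ a \emph{parabolic symbol} if it is the negative part of a graded
real simple Lie algebra $\bg$ and $\dim\g_-\ge2$. The metric is \emph{maximally
symmetric} if $\Aut(\g_-,\sigma)$ is a maximal compact subgroup of
$\Aut_{\gr}(\g_-)$. Both series treated in \cite{AMS} are of this kind.

Our main result, Theorem \ref{T:main}, says that \eqref{E:map} is a bijection
for every parabolic symbol with a maximally symmetric metric and the full
structure group, and it lists the models. As a rule their symmetry algebras are
the subalgebras $\gl_c\subset\bg$ of formula \eqref{E:lc}. There is one more
parameter for two gradings of the split algebra of type $G_2$ and for one
grading of $\so(p,q)$, $p>q\ge3$. For maximal parabolic subalgebras the theorem
also covers the connected structure group. This case contains Theorems 9 and 10
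of \cite{AMS}, and it reveals two infinite series which behave like the
exceptional free distribution of rank three found there.

The plan of the paper is as follows. Section \ref{S:conn} reduces the
classification to algebra and fixes the notation.

Section \ref{S:cohom} computes $H^2_{>0}(\g_-,\g)$ for an arbitrary metric. The
contribution of the metric is governed by $H^1_{>0}(\g_-,\bg/\g)$. In \cite{AMS}
this space was found in homogeneity $1$, estimated in homogeneity $2$, and shown
to vanish above homogeneity $k+1$. We determine it completely and prove that it
vanishes above homogeneity $2$.

Section \ref{S:inv} bounds the invariant part of the harmonic curvature, and
Section \ref{S:models} constructs enough models to attain the bound.

The classification is stated in Section \ref{S:const}. There we also remove the
assumption on the metric for a large class of split symbols. We do not classify
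the models for all metrics on all parabolic symbols. The appendix shows that
\eqref{E:map} is not surjective in that generality.

\section{Normal Cartan connections and parabolic symbols}\label{S:conn}

\subsection{Connections of constant curvature}
Choose a $G_0$-invariant inner product on $\g$ for which the grading is
orthogonal, and let $\p^*$ be the adjoint of the differential $\p$ of
$C^\bullet(\g_-,\g)$. Lower indices denote homogeneity. We use the following
theorem of Morimoto \cite{Mor}, see also \cite{Cap} and \cite[Theorem 1]{AMS}.

\begin{thm}
We have $H^1_{>0}(\g_-,\g)=0$. Every structure with constant metric symbol and
structure group $G_0$ carries a unique regular Cartan connection $\om$ of type
$(\g,G_0)$ whose curvature function $\kappa$ satisfies $\p^*\kappa=0$.
\end{thm}

\begin{dfn}
A \emph{deformation} of $\g$ is a $G_0$-invariant
$\kappa\in C^2_{>0}(\g_-,\g)$ such that $[X,Y]_\kappa=[X,Y]-\kappa(X,Y)$ is a Lie
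bracket on $\g$. Here cochains are extended by zero on $\g_0$. Two deformations
are \emph{equivalent} if their brackets are related by a map $\id+\varphi$ with
a $G_0$-invariant $\varphi\in C^1_{>0}(\g_-,\g)$. A deformation is
\emph{trivial} if it is equivalent to $0$.
\end{dfn}

The next two lemmas are standard deformation theory.

\begin{Lem}\label{L:def}
Local equivalence classes of constant curvature spaces correspond bijectively
to equivalence classes of deformations. Each class contains exactly one
deformation with $\p^*\kappa=0$, and this one is determined by its harmonic part.
\end{Lem}
\begin{proof}
If the curvature $\kappa$ is constant, then the Bianchi identity is the Jacobi
identity for $[\,,]_\kappa$, and $\om$ satisfies the Maurer--Cartan equation of
this bracket. By the Frobenius theorem $\kappa$ determines the geometry locally.
Conversely, let $L$ be a Lie group with the Lie algebra $(\g,[\,,]_\kappa)$ and
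the Maurer--Cartan form $\om_L$. Let $U\subset L$ be a small transversal to the
left-invariant distribution $\g_0$. Then
$\operatorname{Ad}_{h^{-1}}\om_L+h^{-1}dh$ is a regular Cartan connection on
$U\times G_0$ with curvature $\kappa$.

A map $\id+\varphi$ with the lowest term $\varphi_j$ changes $\kappa_j$ by
$\pm\p\varphi_j$ and keeps the lower components. By the Hodge decomposition we
can therefore make $\kappa_1,\kappa_2,\dots$ coclosed in turn. If $\id+\varphi$
relates two coclosed deformations, then $\p^*\p\varphi_j=0$, and so
$\varphi_j=0$, because $\p$ is injective on $C^1_{>0}$. Finally, the Jacobi
identity expresses $\p\kappa_j$ through the lower components. Hence the lowest
nonzero component of the difference of two coclosed deformations is harmonic.
\end{proof}

Let $P=\bigoplus_{j>0}P_j$ be a finite dimensional graded vector space. By a
\emph{family} of deformations we mean a polynomial map $p\mapsto\kappa(p)$ from
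$P$ to the set of deformations such that $\kappa_j(p)$ has weighted degree $j$.
The family is \emph{effective} if $\kappa(p)$ is trivial only for $p=0$.

\begin{Lem}\label{L:count}
If a family is effective and $\dim P_j\ge\dim\HH_j$ for all $j$, then it
meets every equivalence class exactly once, and \eqref{E:map} is bijective.
\end{Lem}
\begin{proof}
The normalization above is polynomial and respects the weights. So the harmonic
curvature $h\colon P\to\HH$ has the form
$h_j(p)=L_jp_j+N_j(p_1,\dots,p_{j-1})$ with $L_j$ linear and $N_j(0)=0$. Suppose
that $L_i$ is bijective for all $i>j$ and that $L_jp_j=0$. Taking the lower
coordinates to be zero, we can choose the higher ones successively so that
$h(p)=0$. Then $\kappa(p)$ is trivial and $p_j=0$. Thus $L_j$ is injective, hence
bijective. By descending induction all $L_j$ are bijective, and so is $h$. Now
apply Lemma \ref{L:def}.
\end{proof}

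Let $\eps$ be the automorphism acting by $(-1)^i$ in degree $i$. It lies in
$\Aut(\g_-,\sigma)$ for every $\sigma$. If $\eps\in G_0$, then invariant cochains
have even homogeneity, so equivalences fix $\g_{-1}$ pointwise. This gives a test
for effectiveness:
\begin{equation}\label{E:test}
\begin{gathered}
\text{if $\eps\in G_0$ and $\kappa$ is trivial,}\\
\text{then all $x\in\g_{-1}$ are ad-nilpotent for $[\,,]_\kappa$.}
\end{gathered}
\end{equation}

\subsection{Parabolic symbols}
Let $\bg=\g_-\op\bg_0\op\bg_+$ be a graded real semisimple Lie algebra with no
nonzero ideal in $\bg_0$. Denote by $E$ the grading element and by $B$ the
Killing form, and fix a Cartan involution $\theta$ with $\theta E=-E$. Let
$\bar G_0$ be the stabilizer of $E$ in $\Aut(\bg)$. The centralizer $K_0$ of
$\theta$ in $\bar G_0$ is a maximal compact subgroup, and we have the Cartan
decomposition $\bg_0=\gk_0\op\gp_0$. Choose a maximal abelian subspace
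$\ga\subset\gp_0$. It contains $E$. Let $\gm$ be its centralizer in $\gk_0$ and
let $\gt\subset\gm$ be maximal abelian, so that $\gt\op\ga$ is a Cartan
subalgebra of $\bg$.

We write $\Delta\subset\ga^*$ for the restricted root system and $\bg^\nu$ for
the root spaces. The \emph{degree} of a root is its value on $E$. Recall that
$\gm$ acts irreducibly on each $\bg^\nu$ and that, by $\gsl(2)$-theory,
\begin{equation}\label{E:double}
[x,\bg^\nu]=\bg^{2\nu}\qquad\text{for }0\ne x\in\bg^\nu .
\end{equation}
Restricted and complex roots are ordered compatibly, with those of $\bg_+$
positive. Let $\Sigma$ be the set of simple restricted roots of degree one. Then
$\g_{-1}=\bigoplus_{i\in\Sigma}V_i$ with pairwise non-isomorphic irreducible
$\bg_0$-modules $V_i$, and $K_0$ acts on $\Sigma$ by permuting them. The simple
complex roots of degree one are called \emph{crossed}, and simple roots are
numbered as in Bourbaki. We refer to \cite{He,CS} for this structure theory, the
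Satake diagrams and the root multiplicities.

A homomorphism $\chi\colon\Z\Delta\to\{\pm1\}$ defines the automorphism which is
equal to $\chi(\nu)$ on $\bg^\nu$. These automorphisms form a subgroup
$F\subset K_0$ containing $\eps$. If $\beta\in\Delta$ has degree zero, then the
identity component $K_0^\circ$ contains a representative of the reflection
$r_\beta$ and its square, which is the element
$\nu\mapsto(-1)^{\cn\nu\beta}$ of $F$.

Some symbols come from several simple algebras. From Section \ref{S:inv} on we
use the following choice.

\smallskip
\noindent\textbf{Convention.} \emph{If $\g_-$ is abelian, a real Heisenberg
algebra or a complex Heisenberg algebra, then $\bg$ is $\so(m+1,1)$,
$\gsu(m+1,1)$ or $\gsp(2m+2,\C)$, respectively.}

\begin{Lem}\label{L:max}
For a parabolic symbol with this choice of $\bg$, the group $K_0$ is a maximal
compact subgroup of $\Aut_{\gr}(\g_-)$.
\end{Lem}
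\begin{proof}
By Yamaguchi's theorem \cite{Yam}, see also \cite[Section 4.3.1]{CS}, $\bg$ is
the Tanaka prolongation of $\g_-$ unless the grading has depth one, is a real or
complex contact grading, or has the type $(A_l,\{\alpha_1,\alpha_i\})$, $1<i<l$,
or $(C_l,\{\alpha_1,\alpha_l\})$. Outside this list
$\Aut_{\gr}(\g_-)=\bar G_0$. For the abelian and the real Heisenberg algebras
$K_0$ is $O(m)$ and $U(m)\rtimes\Z_2$, and the claim is clear.

In the other cases $\bg$ is split over $\mathbb K=\R$ or $\C$. If $\mathbb K=\C$,
the complexification of $\g_-$ is a sum of two indecomposable graded ideals with
no central elements of degree $-1$. Such a decomposition is unique, so all graded
automorphisms are linear or antilinear. The conjugation lies in $\bar G_0$, and
we may restrict attention to $\mathbb K$-linear automorphisms. For the complex
Heisenberg algebra they form the conformal symplectic group, which lies in
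$\bar G_0$. The two remaining symbols are
\[
(U\op\Hom(U,W))\op W,\quad\dim W\ge2,\qquad\text{and}\qquad
(U\op S^2U^*)\op U^*\op\mathbb K ,
\]
with $\g_{-1}=U\op V$ written in parentheses. In the first one $V$ is spanned by
the $x\in\g_{-1}$ with $\operatorname{rank}\ad x\le1$. In the second one it is
the centralizer of $\g_{-2}$ in $\g_{-1}$. So an automorphism preserves $V$. Its
action on $V$ is determined by its actions on $\g_{-1}/V$ and $\g_{-k}$, and
$\bar G_0$ realizes all pairs of such actions. Thus $\Aut_{\gr}(\g_-)$ is a
semidirect product of $\bar G_0$ and a unipotent normal subgroup.
\end{proof}

Maximal compact subgroups of a real algebraic group are conjugate. Hence we may
always assume that $\Aut(\g_-,\sigma)\subset K_0$, with equality exactly for the
maximally symmetric metrics.

\section{Cohomologies related to parabolic symbols}\label{S:cohom}

In this section $\bg$ is semisimple and $\g_0$ is any subalgebra of $\gk_0$. The
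starting point is the exact sequence of \cite[Theorem 3]{AMS},
\begin{equation}\label{E:seq}
0\to H^1_{>0}(\g_-,\bg)\to H^1_{>0}(\g_-,\bg/\g)\xrightarrow{\delta}
H^2_{>0}(\g_-,\g)\to\ker\pi_2\to0,
\end{equation}
where $\pi_2\colon H^2_{>0}(\g_-,\bg)\to H^2_{>0}(\g_-,\bg/\g)$ is the natural
map.

Let $\gq$ be the $B$-orthogonal complement of $\g_0$ in $\bg_0$, so that
$\gp_0\subset\gq$. We write $|x|=i$ for $x\in\g_{-i}$, and $Ax=[A,x]$ for
$A\in\bg_0$. Let $I_j$ be the space of symmetric bilinear forms $s$ on $\g_-$
such that $s(x,y)=0$ unless $|x|+|y|=j$, and $s([x,y],z)=s(x,[y,z])$. In
particular $I_2=S^2\g_{-1}^*$. For $s\in I_j$ put
\[
\om_{s,A}(x,y)=|y|\,s(Ax,y)-|x|\,s(x,Ay).
\]
A 2-form on $\g_-$ is \emph{exact} if it is a linear function of $[x,y]$. Define
\[
Q(\g_0)=\{s\in S^2\g_{-1}^*:\ \om_{s,A}\text{ is exact for all }A\in\gq\}.
\]

\begin{thm}\label{T:H1}
There are natural isomorphisms
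\[
H^1_j(\g_-,\bg/\g)\cong
\begin{cases}
\Hom(\g_{-1},\bg_0/(\g_0\op\R E)),& j=1,\\
Q(\g_0),& j=2,\\
0,& j\ge3.
\end{cases}
\]
\end{thm}
\begin{proof}
\textbf{1.} The Killing form identifies $\bg/\g$ with the dual of $\g_-\op\gq$.
So a cochain $\psi\in C^1_j(\g_-,\bg/\g)$ is a bilinear form
$c(x,z)=B(\psi(x),z)$ on $\g_-\times(\g_-\op\gq)$, and
\begin{equation}\label{E:d}
B(\p\psi(x,y),z)=c(x,[y,z])-c(y,[x,z])-c([x,y],z).
\end{equation}
The coboundary of $v\in\bg_j$ has $c(x,E)=-jB(v,x)$. Hence every class has exactly
one representative with $c(\cdot,E)=0$. For $j=1$ all cochains are closed, and we
get the first formula, as in \cite[Theorem 4]{AMS}.

Let $j\ge2$. The vanishing of \eqref{E:d} for $z=E$ means that
$|y|c(x,y)=|x|c(y,x)$. So $c(x,y)=|x|s(x,y)$ on $\g_-\times\g_-$, with $s$
symmetric. The vanishing for $z\in\g_-$ now reads
\[
j\,s(z,[x,y])=|x|\,s(x,[y,z])+|y|\,s(y,[z,x])+|z|\,s(z,[x,y]).
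\]
The right-hand side is cyclically symmetric, so this is equivalent to $s\in I_j$.
The vanishing for $z=A\in\gq$ reads
\begin{equation}\label{E:exact}
\om_{s,A}(x,y)=c([x,y],A),
\end{equation}
which determines $c$ on $\g_{-j}\times\gq$. Note that $\om_{s,E}=0$. We have
identified $H^1_j(\g_-,\bg/\g)$ with the space of those $s\in I_j$ for which all
$\om_{s,A}$, $A\in\gq$, are exact. This proves the second formula.

\textbf{2.} Let $s\ne0$ be such a form with $j\ge3$. Then
$\phi(x,y,z)=s([x,y],z)$ is a nonzero alternating 3-form. Complexify and choose
root vectors $e_\gamma$ for $\gt\op\ga$. Take roots $\gamma_1,\gamma_2,\gamma_3$
of $\g_-$ with $\phi(e_{\gamma_1},e_{\gamma_2},e_{\gamma_3})\ne0$. Their pairwise
sums are roots, since $\phi$ vanishes whenever two arguments commute. Put
$\mu=\gamma_1+\gamma_2+\gamma_3$ and $\ga'=\ga\cap\ker\mu$. For $A\in\ga'$ let
$f(A)=c(e_\mu,A)$ if $\mu$ is a root, and $f(A)=0$ otherwise. If $\gamma$ and
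$\gamma'$ are roots of $\g_-$ with $\gamma+\gamma'=\mu$, then \eqref{E:exact}
gives
\begin{equation}\label{E:f}
j\,\gamma(A)\,s(e_\gamma,e_{\gamma'})=N_{\gamma\gamma'}f(A),\qquad A\in\ga',
\end{equation}
where the structure constant $N_{\gamma\gamma'}$ is nonzero if $\mu$ is a root.
In particular each $\gamma_i|_{\ga'}$ is a multiple of $f$.

Suppose that $f=0$. Then the restrictions $\gamma_i|_\ga$ are positive multiples
of $\mu|_\ga$. Their pairwise sums are restricted roots, so all three are equal
to one root $\nu$. Thus $\phi$ is nonzero on $\bg^\nu$. But for real
$x,y,z\in\bg^\nu$, $x\ne0$, formula \eqref{E:double} gives
$\phi(x,y,z)\in s(x,[x,\bg^\nu])=0$, a contradiction.

\textbf{3.} Suppose that $f\ne0$. Then $\gamma_4=-\mu$ is a root. The four roots
$\gamma_i$ belong to one irreducible root system, their sum is zero, and all
their pairwise sums are roots. For each $i$ we have
\[
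\textstyle\sum_{r\ne i}\cn{\gamma_r}{\gamma_i}=-2 .
\]
If $\gamma_i$ had the maximal length, all three summands would be $-1$. So there
are two root lengths and all $\gamma_i$ are short. The summands would then be
zero in type $B_l$ and odd in type $G_2$. Hence the type is $C_l$, $l\ge3$, or
$F_4$, and the summands are $0,-1,-1$. After renumbering,
$\gamma_1\perp\gamma_2$, and $\gamma_1,\gamma_3,\gamma_2$ have the Cartan matrix
of $A_3$. In particular they are linearly independent.

By \eqref{E:f} their restrictions to $\ga$ span a space of dimension at most two.
So the simple ideal of $\bg$ in question is neither split nor complex. It is not
$\mathfrak f_{4(-20)}$, whose only grading has depth two, because $\mu$ has
degree $-j$. It must be $\gsp(p,q)$.

Denote the weights of $\C^{2l}$ by $\pm\epsilon_r$ in such a way that
$\gamma_{1,2}=\epsilon_1\pm\epsilon_2$ and $\gamma_3=\epsilon_3-\epsilon_1$. Then
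$\epsilon_3(E)<\epsilon_1(E)<-|\epsilon_2(E)|$. Since $E$ is quaternionic linear,
its eigenvalues on $\C^{2l}$ have even multiplicities. So there is a further
weight, say $\epsilon_4$, with $\epsilon_4(E)=\epsilon_1(E)$. By \eqref{E:f} we
have $s(e_{\epsilon_1+\epsilon_4},e_{\epsilon_3-\epsilon_4})\ne0$. This number is
a multiple of
$\phi(e_{\epsilon_1+\epsilon_2},e_{\epsilon_4-\epsilon_2},
e_{\epsilon_3-\epsilon_4})$,
which vanishes because the first and the last arguments commute. This
contradiction finishes the proof.
\end{proof}

\begin{rem}
Invariant symmetric forms on nilradicals were studied in \cite{Ma,dB}. The spaces
$I_j$, $j\ge3$, need not vanish. For instance, $I_3\cong\Lambda^3\g_{-1}^*$ for the
free 2-step symbols. So the exactness condition is essential in the proof.
\end{rem}

For the last term of \eqref{E:seq} we use Kostant's theorem \cite{Ko}, see also
\cite[Section 3.3]{CS}. Let $\mathfrak s$ be a simple ideal of $\bg_\C$ with the
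highest root $\lambda$. The irreducible $\bg_0$-components of
$H^2(\g_-,\mathfrak s)$ correspond to the Weyl group elements $w=r_\alpha r_\beta$,
where $\alpha\ne\beta$ are simple roots of $\bg_\C$, $\alpha$ is crossed, and
$\beta$ is crossed or adjacent to $\alpha$. With $\g_-^*\cong\bg_+$, the harmonic
lowest weight vector is
\begin{equation}\label{E:kostant}
v=e_\alpha\we e_{r_\alpha\beta}\ot e_{-w\lambda}.
\end{equation}
Each component occurs only once in $C^\bullet(\g_-,\mathfrak s)$. Let $\mathcal T$
and $\mathcal R$ be the spaces of these harmonic cochains of positive homogeneity
with values in $\g_-$ and in $\bg_0$, respectively.

\begin{thm}\label{T:H2}
We have $\ker\pi_2=\mathcal T\op\mathcal R'$, where $\mathcal R'_j$ consists of
those $\kappa\in\mathcal R_j$ for which there is $s\in I_j$ such that
$B(\kappa(\cdot,\cdot),A)+\om_{s,A}$ is exact for all $A\in\gq$. Consequently,
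as a $\g_0$-module,
\[
H^2_{>0}(\g_-,\g)\cong
\frac{\Hom(\g_{-1},\bg_0/(\g_0\op\R E))\op Q(\g_0)}{H^1_{>0}(\g_-,\bg)}
\op\mathcal T\op\mathcal R' .
\]
\end{thm}
\begin{proof}
The space $\ker\pi_2$ is the image of $H^2_{>0}(\g_-,\g)$, so it contains
$\mathcal T$. It lies in the image of $H^2_{>0}(\g_-,\g_-\op\bg_0)$, which is
$\mathcal T\op\mathcal R$ by the multiplicity one statement. A cochain
$\kappa\in\mathcal R_j$ belongs to $\ker\pi_2$ if and only if
$\kappa+\p\psi\equiv0\bmod\g$ for some $\psi$, and we may assume that
$c(\cdot,E)=0$. By \eqref{E:kostant} the values of $\kappa$ are orthogonal to $E$
and to $\g_-$. So step 1 of the previous proof again gives $c(x,y)=|x|s(x,y)$ with
$s\in I_j$. The remaining equation is
$B(\kappa(x,y),A)+\om_{s,A}(x,y)=c([x,y],A)$. The last formula follows from
\eqref{E:seq} and Theorem \ref{T:H1}.
\end{proof}

\section{Maximally symmetric structures}\label{S:inv}

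Now $\bg$ is simple and chosen according to the Convention, and $\g_0=\gk_0$. We
consider two settings:
\begin{itemize}
\item[(I)] $G_0$ is an open subgroup of $K_0$ containing $F$, for example the full
structure group $K_0$;
\item[(II)] $|\Sigma|=1$ and $G_0=K_0^\circ$.
\end{itemize}
We bound the invariants in the two parts of \eqref{E:seq} separately.

\begin{Prop}\label{P:H1}
In both settings $H^1_1(\g_-,\bg/\g)$ has no nonzero $G_0$-invariants, and
$\dim\Inv_{G_0}Q(\gk_0)\le\dim\Inv_{G_0}\R^\Sigma$.
\end{Prop}
\begin{proof}
Let $Z$ be the centralizer of $\ga$ in $G_0$. Call a root $\nu\in\Delta$ of nonzero
degree \emph{special} if $Z$ fixes a nonzero vector of $\bg^\nu$. In setting (I) a
special root lies in $2\Z\Delta$. In both settings it has multiplicity one, and
$\cn\nu\beta$ is even for all roots $\beta$ of degree zero. An indivisible root is
conjugate to a simple one, so it is not in $2\Z\Delta$. If $\Delta$ is not reduced
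or has rank one, then all indivisible roots have multiplicity greater than one.
Thus one of the following holds:
\begin{itemize}
\item[(A)] every special root is twice a root;
\item[(B)] $|\Sigma|=1$, $\Delta$ is reduced of rank at least two, and every special
root is orthogonal to all long roots of degree zero.
\end{itemize}
In case (B) the Convention excludes the gradings of $\Delta$ of depth one, as well as
$(F_4,\alpha_1)$ and $(G_2,\alpha_2)$. For all other gradings we claim:
\begin{equation}\label{E:long}
\text{no root of degree one is orthogonal to all long roots of degree zero.}
\end{equation}
If $\Delta$ is simply laced, such a root is conjugate to the element of $\Sigma$ by
reflections in roots of degree zero, and we take a neighbour of that element. For
$(B_n,\alpha_r)$, $r\ge2$, and $(C_n,\alpha_r)$, $r<n$, the root is $e_i$ or
$e_i\pm e_j$ with $i\le r<j$. We take $e_i-e_{i'}$ with $i'\le r$ in type $B_n$, and
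$2e_j$ in type $C_n$. For the nodes $\alpha_2,\alpha_3,\alpha_4$ of $F_4$ and
$\alpha_1$ of $G_2$, the long roots of degree zero form the systems $A_1$, $A_2$,
$A_3$, $A_1$. The roots of degree one restrict to weights of their standard or dual
standard representations. This proves \eqref{E:long}.

So no special root has degree $-1$. An equivariant map $\gp_0\to\g_{-1}$ therefore
vanishes on $\ga$, and hence on $\gp_0=K_0^\circ\cdot\ga$. With Theorem \ref{T:H1}
this proves the first claim.

Let $s\in Q(\gk_0)$ and write $\om_{s,A}(x,y)=f_A([x,y])$ with $f_A\in\g_{-2}^*$. For
$A\in\ga$ and root vectors $x\in\bg^\gamma$, $y\in\bg^{\gamma'}$ of degree $-1$ we have
\begin{equation}\label{E:two}
(\gamma-\gamma')(A)\,s(x,y)=f_A([x,y]).
\end{equation}
Assume that $s$ is invariant. Then $f_A$ is $Z$-invariant for $A\in\ga$, so it is
supported on special root spaces. We show that it vanishes. In case (A) this follows
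from \eqref{E:double} and \eqref{E:two} with $\gamma=\gamma'$.

In case (B) suppose that $A\mapsto f_A|_{\bg^\mu}$ is nonzero on $\ga$. Write
$\mu=\gamma+\gamma'$ with $\gamma,\gamma'$ of degree $-1$ and
$[\bg^\gamma,\bg^{\gamma'}]=\bg^\mu\cong\R$. By \eqref{E:two} the kernel of this map
is $\ker(\gamma-\gamma')$, and on $\bg^\gamma\times\bg^{\gamma'}$ the form $s$ is a
nonzero multiple of the bracket. By \eqref{E:long} there is a long root $\beta$ of
degree zero with $\cn\gamma\beta=-1$. Since $\mu\perp\beta$, the reflection $r_\beta$
preserves the kernel, and it sends $\gamma-\gamma'$ to $\gamma-\gamma'+2\beta$. Hence
$\gamma'=\gamma+\beta$. For $0\ne e\in\bg^\beta$ the map
$\ad e\colon\bg^\gamma\to\bg^{\gamma'}$ is bijective and $[\theta e,\bg^\gamma]=0$. So
$s(x,[e,x'])$ is a nonzero bilinear form on $\bg^\gamma$. It is skew because $s$ is
invariant under $e+\theta e$. It is symmetric because $[x,x']=0$ implies
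$[x,[e,x']]=[x',[e,x]]$. This is a contradiction.

Write $s(x,y)=-B(Sx,\theta y)$, where $S$ is a symmetric operator on $\g_{-1}$. We have
shown that $S$ commutes with $\ga$. It also commutes with $\gk_0$, and hence with
$\bg_0$. So $S$ is a scalar $c_i$ on each $V_i$, and $(c_i)\in\R^\Sigma$ is
$G_0$-invariant.
\end{proof}

\begin{table}[ht]
\begin{tabular}{cllcc}
\hline
 & $\bg$ & crossed roots & setting & homogeneity\\
\hline
(a) & split $G_2$ & $\alpha_1$ & (I), (II) & 4\\
(b) & split $G_2$ & $\alpha_1,\alpha_2$ & (I) & 4\\
(c) & $\so(p,q)$, $p>q\ge3$ & $\alpha_1,\alpha_2$ & (I) & 2\\
(d) & $\so(4,3)$ & $\alpha_3$ & (II) & 3\\
(e) & $\so(p,4)$, $p\ge5$ & $\alpha_3$ & (II) & 1\\
(f) & $\gsp(2l,\R)$, $l\ge3$ & $\alpha_2$ & (II) & 2\\
\hline
\end{tabular}
\medskip
\caption{The exceptional cases.}\label{Tab}
\end{table}

\begin{Prop}\label{P:H2}
The space $\Inv_{G_0}H^2_{>0}(\g_-,\bg)$ vanishes outside the cases of
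Table~\ref{Tab}. In these cases it has dimension at most one and lies in the
indicated homogeneity.
\end{Prop}
\begin{proof}
Consider the component generated by the vector $v$ of \eqref{E:kostant}, and let $\mu$
be the weight of $v$. Its homogeneity is $\mu(E)>0$. By the Iwasawa decomposition of
$\bg_0$ the component equals $U(\gk_0)v$, so a $\gk_0$-invariant linear form on it is
determined by its value at $v$. Hence the component contributes at most one
invariant, and it contributes only if $\gt$ annihilates $v$ and $F\cap G_0$ fixes $v$.
We assume this. Then:
\begin{itemize}
\item $\mu$ vanishes on $\gt$; in particular it is orthogonal to the black roots of the
Satake diagram and is invariant under the diagram symmetry given by its arrows;
\item $\cn{\mu|_\ga}\nu$ is even for all $\nu\in\Delta$ of degree zero, and
$\mu|_\ga\in2\Z\Delta$ in setting (I).
\end{itemize}

\textbf{1.} If $\bg$ is complex, the parts of $\mu$ in the two simple ideals of
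$\bg_\C$ are equal. If $\alpha$ and $\beta$ belong to the same ideal, this gives
$\mu=0$ or $\alpha+r_\alpha\beta=-\lambda$. Otherwise it gives
$\alpha=(1+\cn\lambda\beta)\beta-\lambda$, up to exchanging $\alpha$ and $\beta$. All
these equalities are impossible. So $\bg_\C$ is simple, and
\[
\mu=\bigl(1+a+(1+b)m\bigr)\alpha+(1+b)\beta-\lambda ,
\]
where $a=\cn\lambda\alpha$, $b=\cn\lambda\beta$ and $m=-\cn\beta\alpha$. Let
$\lambda_\gamma$ be the coefficient of a simple root $\gamma$ in $\lambda$, and put
$d_\gamma=1+\cn\lambda\gamma-\lambda_\gamma$. The coefficients of $\mu$ are
$d_\alpha+(1+b)m$ at $\alpha$, $d_\beta$ at $\beta$, and negative elsewhere. We have
$d_\gamma=1$ at the ends of $A_l$ and at the node $\alpha_1$ of $C_l$, and
$d_\gamma\le0$ at all other nodes.

\textbf{2.} Let $\mu(E)\ge2$, which always holds in setting (I). Then
$d_\alpha+(1+b)m+\max(d_\beta,0)\ge2$. Up to diagram symmetries this leaves the
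following pairs, cf.\ \cite{Yam}.
\[
\begin{array}{lll}
\text{type}&(\alpha,\beta)&\mu\\ \hline
A_2&(\alpha_1,\alpha_2)&3\alpha_1+\alpha_2\\
A_l,\ l\ge3&(\alpha_1,\alpha_2)&3\alpha_1+\alpha_2-\lambda\\
A_l,\ l\ge3&(\alpha_2,\alpha_1)&2\alpha_1+3\alpha_2-\lambda\\
A_l,\ l\ge3&(\alpha_1,\alpha_l)&2\alpha_1+2\alpha_l-\lambda\\
C_2&(\alpha_1,\alpha_2)&3\alpha_1\\
C_l,\ l\ge3&(\alpha_1,\alpha_2)&4\alpha_1+\alpha_2-\lambda\\
C_l,\ l\ge2&(\alpha_2,\alpha_1)&3\alpha_1+4\alpha_2-\lambda\\
B_3&(\alpha_3,\alpha_2)&3\alpha_3-\alpha_1\\
G_2&(\alpha_1,\alpha_2)&4\alpha_1\\
B_l,\ l\ge3;\ D_l,\ l\ge4&(\alpha_1,\alpha_2)&
3\alpha_1+2\alpha_2-\lambda=2e_1-2e_2-2e_3
\end{array}
\]
In the last row the crossed set is $\{\alpha_1\}$ or $\{\alpha_1,\alpha_2\}$. So
$\bg=\so(p,q)$, $p\ge q$, and $\mu|_\gt=0$ means that $q\ge3$. The Convention now
excludes $\{\alpha_1\}$, so we are in setting (I). The case $p=q$ is excluded, since
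then $\alpha_l$ has the coefficient $-1$. This gives (c).

Consider the other rows. For $\gsl(n,\mathbb H)$ and $\gsp(p,q)$ the nodes with odd
numbers are black, so $\alpha=\alpha_2$. But then $\mu$ is not orthogonal to
$\alpha_3$ (to $\alpha_1$ in type $C_2$). For $\gsu(p,q)$ only the pair
$(\alpha_1,\alpha_l)$, $l\ge3$, gives a symmetric weight, and the grading is the
contact one. So $\bg=\gsu(l,1)$, but $\mu$ is not orthogonal to the black root
$\alpha_2$. In type $B_3$ the root $\alpha_3$ is white only for the split form. Thus
$\bg$ is split. In setting (I) all coefficients of $\mu$ are even, which leaves (a)
and (b). In setting (II) only $\alpha$ is crossed, and the Convention leaves (a), (d)
and (f).

\textbf{3.} Let $\mu(E)=1$, so that we are in setting (II). If two nodes joined by an
arrow were crossed, $\mu(E)$ would be even. So only $\alpha$ is crossed. For the
abelian symbols the cohomology consists of the conformal Weyl or Cotton tensors, which
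have homogeneity at least two. Hence $\lambda_\alpha\ge2$. By the Convention the
grading is not a contact one, so $a=0$. The equation $\mu(E)=1$ becomes
$(1+b)m=\lambda_\alpha$. Its solutions $(\alpha,\beta)$ are
$(\alpha_l,\alpha_{l-1})$ in $B_l$, $l\ge4$; $(\alpha_{l-1},\alpha_l)$ in $C_l$,
$l\ge3$; and $(\alpha_3,\alpha_2)$ in $B_l$, $l\ge4$, and $D_l$, $l\ge5$.

For the first two solutions $\cn\mu\beta=-1$, while either $\bg$ is split or $\beta$ is
black. Both alternatives are impossible. For the third one $\bg=\so(p,q)$, $p\ge q$,
and $\mu=-e_1+e_2+e_3-3e_4$, so $q\ge4$. If $q\ge5$, then $\mu$ has an odd Cartan
number with the restricted root $e_4-e_5$. This leaves (e).
\end{proof}

\section{Flag manifolds and exceptional models}\label{S:models}

\subsection{The general family}
The decomposition $\g_{-1}=\bigoplus V_i$ extends to a grading
$\g_-=\bigoplus_d\g_{(d)}$ by the multidegrees $d\in\Z_{\ge0}^\Sigma$. For
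$c\in\R^\Sigma$ put $c^d=\prod c_i^{d_i}$ and
\begin{equation}\label{E:lc}
\gl_c=\gk_0\op\mathfrak n_c,\qquad
\mathfrak n_c=\bigoplus_d\{x+c^d\theta x:\ x\in\g_{(d)}\}\subset\bg .
\end{equation}
If all $c_i$ are positive, $\gl_c$ is conjugate under $\exp\ga$ to the maximal compact
subalgebra $\bg^\theta$. The condition of being a subalgebra is polynomial in $c$, so it
holds for all $c$. If no $c_i$ vanishes, $\gl_c$ is conjugate to the fixed point algebra
of an involution $\theta\chi$, $\chi\in F$. These are the symmetric subalgebras of Oshima
and Sekiguchi \cite{OS}, and the other $\gl_c$ are their contractions.

Geometrically, $\gl_c$ has an open orbit through the origin of the flag manifold
$\bar G/\bar P$, with the isotropy algebra $\gk_0$. The canonical distribution on this
orbit carries the invariant metric which equals $\sigma$ at the origin. For positive $c$
the orbit is the whole flag manifold, cf.\ \cite{Al}. For $c=0$ it is the Carnot group.

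\begin{Prop}\label{P:lc}
In settings \textup{(I)} and \textup{(II)} the algebras $\gl_c$,
$c\in\Inv_{G_0}\R^\Sigma$, form an effective family of deformations with parameters of
weight two.
\end{Prop}
\begin{proof}
The projection along $\bg_+$ identifies $\gl_c$ with $\g$ as a $G_0$-module. The term
$c^d\theta x$ has homogeneity $2|x|$, which is the weight of $c^d$. So we get a family of
deformations. Since $\dim\g_-\ge2$, no nonzero element of $\g_{-1}$ is central in $\g$.

Let $c_i\ne0$. For a root vector $x\in V_i$, the element $x+c_i\theta x$ is semisimple in
$\bg$ and is not central in $\gl_c$. In setting (I) we conclude by \eqref{E:test}. In
setting (II) the algebra $\gl_c$ is reductive, while $\g$ is not.
\end{proof}

\subsection{The exceptional families}
The models of case (a) are due to Grong \cite{Gr}, and those of case (d) to
\cite{AMS}. We include short descriptions of them for completeness.

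\begin{Prop}\label{P:exc}
In the cases \textup{(a)--(f)} of Table \ref{Tab} there are effective families of
deformations whose parameters have the weights
\[
(2,4),\quad(2,2,4),\quad(2,2,2),\quad(2,3),\quad(1,2),\quad(2,2),
\]
respectively.
\end{Prop}
\begin{proof}
Let $\mathbf i,\mathbf j,\mathbf k$ be the basis of $\so(3)$ with
$[\mathbf i,\mathbf j]=\mathbf k$ and cyclically. We identify bivectors with skew
operators by $(x\we y)z=(x,z)y-(y,z)x$.

\textbf{(a)} In $\so(3)\ot\R[t]/(t^4-at^2-b)$ take the subalgebra with the basis
\[
\mathbf k;\quad t\mathbf i,\ t\mathbf j;\quad t^2\mathbf k;\quad
t^3\mathbf i,\ t^3\mathbf j ,
\]
of degrees $0,-1,-2,-3$. The group $O(2)$ acts on it by automorphisms. For $a=b=0$ we get
$\so(2)$ and the symbol with the growth vector $(2,3,5)$. The operator $\ad(t\mathbf i)$
has the characteristic polynomial $T^2(T^4+aT^2-b)$, so \eqref{E:test} applies.

\textbf{(b)} In $\so(3)\ot\R[a,b,t,u]/(t^4-at^2-b)$ put $c=u^2$ and
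\[
X_1=t\mathbf i,\quad X_2=u\mathbf j,\quad X_3=tu\mathbf k,\quad X_4=t^2u\mathbf j,\quad
X_5=t^3u\mathbf k,\quad X_6=t^3u^2\mathbf i .
\]
These elements form a basis of a Lie subalgebra over $\R[a,b,c]$, and we specialize
$a,b,c$ to real numbers. The group $K_0=\Z_2^2$ acts by changing the signs of $t$ and $u$.
For $a=b=c=0$ the generators satisfy the Serre relations
$(\ad X_2)^2X_1=(\ad X_1)^4X_2=0$, and we get the six-dimensional algebra $\g_-$. In general
$(\ad X_2)^2X_1=-cX_1$, and $\ad X_1$ has the same characteristic polynomial as in (a). So
\eqref{E:test} applies.

\textbf{(c)} Let $W_+=\R^{p-2}$ and $W_-=\R^{q-2}$. For $a_\pm,c>0$ consider the following
elements of $\so(W_\pm\op\R e\op\R f)$, where $e,f$ are orthonormal and $w\in W_\pm$:
\[
T_\pm=\sqrt{a_\pm}\,e\we f,\qquad U(w)=\sqrt c\,e\we w,\qquad V(w)=\sqrt{a_\pm c}\,f\we w .
\]
In the direct sum $\so(p)\op\so(q)$ of these two algebras put $X=T_++T_-$ and
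$Z=\frac c2(T_+-T_-)$. Apart from the action of $\g_0=\so(W_+)\op\so(W_-)$, the nonzero
brackets are, for $w,w'\in W_\pm$,
\begin{gather*}
[X,U(w)]=V(w),\qquad [X,V(w)]=-a_\pm U(w),\\
[Z,U(w)]=\pm\tfrac c2V(w),\qquad [Z,V(w)]=\mp\tfrac c2a_\pm U(w),\\
[U(w),U(w')]=c\,w\we w',\qquad [V(w),V(w')]=a_\pm c\,w\we w',\\
[U(w),V(w')]=(w,w')\bigl(\pm Z+\tfrac c2X\bigr).
\end{gather*}
They are polynomial in $a_\pm,c$, so they define a Lie algebra for all real values. Give
$X,U,V,Z$ the degrees $-1,-1,-2,-3$. For zero parameters we get $\g$. The group
$K_0=\Z_2\times O(W_+)\times O(W_-)$ acts by automorphisms, the first factor changing the
signs of $X,V,Z$. If $a_\pm\ne0$, then $\ad X$ is not nilpotent. For a unit vector
$w\in W_\pm$ we have $(\ad U(w))^2V(w)=-cV(w)$. So \eqref{E:test} applies.

\textbf{(d)} Take $\so(3)\ot\R[t]/(t^3-at-b)$, with $\so(3)\ot t^i$ in degree $-i$. If
$(a,b)\ne0$, the cubic has at least two distinct complex roots. Then the Levi factor is
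larger than that of $\g$, and the deformation is not trivial.

\textbf{(e)} Put $m=p-3$. Here $\g_0=\so(3)\op\so(m)$, $\g_{-1}=\R^3\ot\R^{m,1}$ and
$\g_{-2}=\Lambda^2\R^3$, and the bracket is the product of the wedge product with the
Lorentzian form. Let $r=t^2+at+b$ and $\mathcal A=\R[t]/(tr)$. Consider
\[
(\so(3)\ot\mathcal A)\op\so(m)\op(\R^3\ot\R^m),
\]
where the first summand acts on the last one through the evaluation at $t=0$, and
\[
[x\ot w,y\ot w']=-(w,w')\,(x\we y)\ot r-b\,(x,y)\,w\we w' .
\]
For $b\ne0$ this is the direct sum of $\so(3)\ot\R[t]/(r)$ and of $\so(m+3)$ or
$\so(m,3)$. Hence the Jacobi identity holds for all $a,b$. Place $\so(3)\ot t^i$ in degree
$-i$ and $\R^3\ot\R^m$ in degree $-1$. For $a=b=0$ we get $\g$, where $\so(3)\ot t$
corresponds to the time direction. The Levi factor argument of (d), applied to the
subalgebra $(\so(3)\ot\mathcal A)\op\so(m)$, shows that the family is effective.

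\textbf{(f)} Put $m=l-2$. The algebra $\g$ is the associated graded algebra of
$\gl_1=\gu(m+2)$. In a suitable orthogonal splitting $\C^m\op\C f_1\op\C f_2$ with unit
vectors $f_j$ we have $\gk_0=\gu(m)\op\R(H_1-H_2)$, where $H_j=if_jf_j^*$. The space
$\g_{-1}$ is the off-diagonal block $\Hom(\C^2,\C^m)$, and
$\g_{-2}=\gu(2)/\R(H_1-H_2)$.

Let $\gl'$ be the quotient of $\gu(m+2)$ by its centre. Then $\gk_0$ is mapped
isomorphically onto the image of $\gu(m)\op\R H_1\op\R H_2$ in $\gl'$. For $a_1,a_2>0$ form
the central extension $\gl'\op\R\zeta$ with the coboundary
\[
(\xi,\eta)\mapsto\textstyle\sum_{j=1}^2a_j^{-1}\im\bigl(f_j^*[\xi,\eta]f_j\bigr)\,\zeta .
\]
It is spanned by $\gk_0$, $\zeta$ and the elements
\[
X_j(v)=\sqrt{a_j}\,(vf_j^*-f_jv^*),\qquad
Y(z)=\sqrt{a_1a_2}\,(zf_1f_2^*-\bar zf_2f_1^*),
\]
where $v\in\C^m$ and $z\in\C$. We have
\begin{align*}
[X_j(v),X_j(w)]&=-2\im(v^*w)(\zeta+a_jH_j)-a_j(vw^*-wv^*),\\
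[X_1(v),X_2(w)]&=-Y(v^*w),\\
[Y(z),X_1(v)]&=-a_1X_2(zv),\qquad [Y(z),X_2(v)]=a_2X_1(\bar zv),\\
[Y(z),Y(z')]&=2\im(\bar zz')\bigl((a_2-a_1)\zeta+a_1a_2(H_1-H_2)\bigr).
\end{align*}
These formulas are polynomial in $a_1,a_2$. With $X_j$ in degree $-1$ and $Y,\zeta$ in degree
$-2$, they define a family of deformations of $\g$. We have $\eps\in G_0$ and
$(\ad X_j(v))^2X_j(iv)=-4a_j|v|^2X_j(iv)$, so \eqref{E:test} applies.
\end{proof}

\section{Constant curvature spaces}\label{S:const}

\begin{thm}\label{T:main}
Let $\g_-$ be any parabolic symbol with a maximally symmetric metric. Let $G_0$ be the full
structure group or, more generally, a group as in setting \textup{(I)} or \textup{(II)}. Then
every element of $\Inv_{G_0}H^2_{>0}(\g_-,\g)$ is the harmonic curvature of exactly one
constant curvature space, up to local equivalence. These spaces are as follows.
\begin{enumerate}
\item Outside the cases of Table \ref{Tab}, every constant curvature space is locally
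equivalent to the model given by $\gl_c$ for exactly one $c\in\Inv_{G_0}\R^\Sigma$.
\item In the cases of Table \ref{Tab} there is exactly one more parameter. Every constant
curvature space is locally equivalent to exactly one member of the family of
Proposition~\ref{P:exc}.
\end{enumerate}
\end{thm}
\begin{proof}
The group $G_0$ is compact, so \eqref{E:seq} stays exact after taking invariants. By Theorem
\ref{T:H1} and Proposition \ref{P:H1}, the image of $\delta$ contributes at most
$\dim\Inv_{G_0}\R^\Sigma$ dimensions to $\HH$, all in homogeneity two. By Proposition
\ref{P:H2}, $\ker\pi_2$ contributes nothing, apart from at most one dimension in the cases and
homogeneities of Table \ref{Tab}. The effective families of Propositions \ref{P:lc} and
\ref{P:exc} have parameters of exactly these weights. Lemma \ref{L:count} finishes the proof.
\end{proof}

\begin{rem}
For $\bg=\gsu(n+1,1)$ and for $\so(n+1,n)$ with the last node crossed, setting (II) gives
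Theorems 9 and 10 of \cite{AMS}. For the quaternionic Heisenberg algebra the non-flat models
have the symmetry algebras $\gsp(m+1)\op\gsp(1)$ and $\gsp(m,1)\op\gsp(1)$. For the octonionic
one they have $\so(9)$ and $\so(8,1)$. At the other extreme, the maximal nilpotent subalgebra of
the split $E_8$ has step $29$, and its models form an $8$-parameter family.
\end{rem}

For many symbols Theorem \ref{T:H1} is strong enough to treat all metrics.

\begin{thm}\label{T:all}
Let $\bg$ be split of type $A$, $D$ or $E$, with no two crossed nodes adjacent, and let $\g_-$ be
neither abelian nor a Heisenberg algebra. Let $\sigma$ be an arbitrary metric on $\g_{-1}$, placed
so that $G_0=\Aut(\g_-,\sigma)\subset K_0$. Let $P$ consist of those $c\in\Inv_{G_0}\R^\Sigma$ for
which $\gq\cap\gk_0$ acts trivially on $V_i$ whenever $c_i\ne0$. Then \eqref{E:map} is bijective,
and every constant curvature space is given by the algebra $\g_0\op\mathfrak n_c$ for exactly one
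$c\in P$. In particular, if $\g_0=0$, then the Carnot group is the only model.
\end{thm}
\begin{proof}
Since $\eps\in G_0$, only even homogeneities occur in $\HH$. The list in step 2 of the proof of
Proposition \ref{P:H2} shows that $H^2_{\ge2}(\g_-,\bg)=0$. So $\HH$ is a quotient of
$\Inv_{G_0}Q(\g_0)$.

Every root $\mu$ of degree two has two decompositions $\gamma+\gamma'$ into roots of degree one for
which the differences $\gamma-\gamma'$ are not proportional. Indeed, after reflections in roots of
degree zero we may assume that $\cn\mu\beta\le0$ for all uncrossed simple roots $\beta$. Then
$\mu=\alpha+\gamma'$ with $\alpha$ crossed. The root $\gamma'$ is not simple, because crossed nodes
are not adjacent. So $\cn{\gamma'}\beta=1$ for some uncrossed simple $\beta$, and then
$\cn\alpha\beta=-1$. The second decomposition is $(\alpha+\beta)+(\gamma'-\beta)$.

Let $s\in Q(\g_0)$, and let $S$ be the corresponding symmetric operator. By \eqref{E:two} we get
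$f_A=0$ for $A\in\ga$, so $S$ is diagonal in the root basis. For any $A\in\bg_0$ the number
$\om_{s,A}(e_\gamma,e_{\gamma'})$ then vanishes unless $\gamma-\gamma'$ is a root. In that case
$\gamma+\gamma'$ is not a root. Hence $\om_{s,A}$ is exact only if it is zero. For $A\in\gp_0$ this
shows that $S$ commutes with $\gp_0$, which generates $\bg_0$. So $S$ is a scalar $c_i$ on $V_i$.
For $A\in\gq\cap\gk_0$ it shows that $SA=0$ on $\g_{-1}$. Thus $\dim\HH\le\dim P$.

Let $c\in P$. The $\gk_0$-component of the bracket of $x+c^d\theta x$ and $y+c^{d'}\theta y$ vanishes
unless $d=d'$. In that case its Killing product with $A\in\gk_0$ is $2c^dB(Ax,\theta y)$. If
$c^d\ne0$, then $x$ lies in the subalgebra generated by the $V_i$ with $c_i\ne0$, so $Ax=0$ for
$A\in\gq\cap\gk_0$. Therefore $\g_0\op\mathfrak n_c$ is a subalgebra of $\gl_c$. These subalgebras
form an effective family by the argument of Proposition \ref{P:lc}, and Lemma \ref{L:count} applies.
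Finally, every crossed node has an uncrossed neighbour, so $\gk_0$ acts non-trivially on each $V_i$.
Hence $P=0$ if $\g_0=0$.
\end{proof}

\section{Appendix --- Harmonic curvatures without models}

One might expect \eqref{E:map} to be bijective for all parabolic symbols, metrics and structure
groups. We give two counterexamples. The first shows that maximal symmetry of the metric cannot be
dropped from Theorem \ref{T:main}, even for $|\Sigma|=1$ and the full structure group. The second
shows that $|\Sigma|=1$ cannot be dropped from setting (II).

\begin{Prop}
On the octonionic Heisenberg algebra there is a metric such that, for the full structure group,
$\HH\ne0$ but every constant curvature space is flat.
\end{Prop}
\begin{proof}
Here $\bg=\mathfrak f_{4(-20)}$, $\g_{-1}=\mathbb O=\R\xi\op V$ with $\xi=1$ and $V=\im\mathbb O$, and
$\g_{-2}=Z=\im\mathbb O$. The algebra $\bg$ is the prolongation of $\g_-$, so
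$H^1_{>0}(\g_-,\bg)=0$ and $\Aut_{\gr}(\g_-)=\R_{>0}\times\operatorname{Spin}(7)$. Rescale the
standard metric on $\R\xi$. Then $G_0=\{1,\eps\}\times\Aut(\mathbb O)$, the algebra $\g_0$ is compact
of type $G_2$, and $\gq=\R E\op\R^7$.

The invariant forms $s\in S^2\g_{-1}^*$ form a plane. The 2-forms on $\g_{-1}$ modulo the exact ones
form the module $\g_0\op\R^7$. By Schur's lemma the exactness of all $\om_{s,A}$ is at most one linear
condition on this plane. Thus $\HH\ne0$ by Theorem \ref{T:H2}.

Consider any deformed bracket. By equivariance the $\xi$-component of $[z,x]$, where $z\in Z$ and
$x\in V$, is a multiple of the scalar product $(z,x)$. The $Z$-component of the bracket on $V$ is a
nonzero multiple of the cross product. So the Jacobi identity for three elements of $V$ forces the
$\xi$-component to vanish. Hence $\gl=\g_0\op V\op Z$ is an ideal. The nonzero derivation $\ad\xi$ of
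$\gl$ commutes with $\g_0$, while $\gl$ has no nonzero $\g_0$-invariants. So this derivation is not
inner, and $\gl$ has a nonzero radical $\mathfrak r$.

The radical is a $G_0$-submodule, so it is $V$, $Z$ or $V\op Z$. The space $V$ is not a subalgebra. If
$\mathfrak r=Z$, then $(\gl/Z,\g_0)$ is a semisimple symmetric pair with the seven-dimensional isotropy
representation of $G_2$, and there is no such pair in Cartan's list. So
$\mathfrak r=V\op Z=[\g_0,\mathfrak r]$, which is nilpotent. The brackets $Z\times V\to V$ and
$Z\times Z\to Z$ are multiples of the cross product, so they vanish by nilpotency. Then
$[\xi,Z]=[\xi,[V,V]]\subset[Z,V]=0$, and the bracket is that of $\g$.
\end{proof}

\begin{Prop}
Let $\bg=\gsl(4,\R)$ with all nodes crossed, and let $G_0=K_0^\circ=\{1\}$. Then \eqref{E:map} is not
surjective.
\end{Prop}
\begin{proof}
Let $e_i,f_i$ be Chevalley generators with $f_i\in\g_{-1}$. Put $\psi f_1=e_1+e_2$, $\psi f_2=e_1$ and
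$\psi f_3=0$. A 2-form on $\g_{-1}$ is exact if and only if it vanishes on $f_1\we f_3$. Hence the
symmetric form $s(x,y)=B(\psi x,y)$ belongs to $Q(0)$.

Suppose that a coclosed deformation $\kappa$ has the harmonic part $-\delta(s)$. By Lemma \ref{L:def} it
is $\eps$-invariant, so it has only even components. We can extend $\psi$ to an element of
$C^1_2(\g_-,\bg)$ with $\kappa_2=-\p\psi$. Then $\id+\psi$ is a homomorphism from $(\g,[\,,]_\kappa)$ to
$\bg$ up to terms of homogeneity at least four. Computing with the elements $f_i+\psi f_i$, we obtain the
following relations for the deformed bracket:
\begin{gather*}
[f_1,[f_1,f_2]]=f_2-4f_1,\qquad[f_2,[f_2,f_1]]=-4f_2,\\
[f_1,f_3]=0,\qquad[f_2,[f_2,f_3]]=0 .
\end{gather*}
Put $a=\ad f_1$, $b=\ad f_2$ and $u=[f_2,f_3]\ne0$, so that $bu=0$. Applying the operator identities
$[a,[a,b]]=b-4a$ and $[b,[b,a]]=-4b$ to $f_3$, we get $a^2u=u$ and $bau=2u$. Applying the first identity to
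$au$, we get $4u=-2u$. This is a contradiction.
\end{proof}

\end{document}
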